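# A short proof of Kogelbauer's theorem on nonlinear hydrodynamic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kogelbauer recently constructed nonlinear hydrodynamic manifolds and an exact density closure for a BGK equation with density-dependent collision rate on $\mathbb R^d$, $d\ge3$. We give a short, self-contained proof of all four parts of his main theorem, for the same parametrization. The proof rests on one pointwise bound for the coefficient kernels, obtained by an elementary induction.

## 1. Introduction

Consider the kinetic equation
$$
\partial_tF+v\cdot\nabla_xF=\tau^{-1}\rho[F]^\alpha\,(\rho[F]\phi-F),\qquad \rho[F]=\int F\,dv,\quad \phi=(2\pi)^{-d/2}e^{-|v|^2/2}.
$$
A hydrodynamic manifold is an invariant family of kinetic states parametrized by the slow modes of the linearized equation; see [GK].

**Known results.** Evans, Morris and Yoldaş [EMY] studied this equation on the torus. Hydrodynamic manifolds for linear BGK models were constructed in [K1, KK]. The nonlinear theorem on $\mathbb R^d$ is due to Kogelbauer [K, Theorem 1.2]. He passes through the resonances with a power series whose kernels depend on a clock read off from the slow amplitudes. The clock has a finite-dimensional counterpart in [KL].

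To my knowledge, the only earlier proof is the one in [K, Sections 6–9]. Its kernel estimate loses a factor $1/|k_1+\dots+k_n|$ at each step, even after a cancellation due to mass conservation. The losses are controlled by integrated majorants and their polarizations. Separate arguments then supply continuity in frequency, graph-norm regularity, time integrability, physical-space bounds and positivity.

**What is new.** Let $a(k)\gtrsim|k|^2$ be the decay rate of the slow mode at frequency $k$. We show that the kernels of [K] satisfy
$$
|U(k_1,\dots,k_n,t)(v)|\le C^n\,\frac{m\,e^{-mt}}{a(k_1)\cdots a(k_n)}\,\phi(v),\qquad m=\min_j a(k_j),\tag{1}
$$
with a slightly better exponential rate for $n\ge2$. The bound reproduces itself in the recursion. If two factors decay like $me^{-mt}$ and $m'e^{-m't}$, with $m\le m'$, then the second has integral one and pays for the Duhamel integral. No cancellation is needed.

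Since $1/a$ is locally integrable for $d\ge3$, Young's inequality turns (1) into convergence, $C^1$ regularity, tangency, time integrability and decay. Since (1) is pointwise in $v$, it treats all velocity spaces at once and gives positivity without a comparison principle.

Two other steps also become shorter. One contour shift replaces the renewal and essential-spectrum analysis of the semigroup. One contraction replaces the a priori estimate and continuity method used to invert the density.

The statement improves slightly as well:

- Parts 2 and 3 do not need the extra hypothesis $\nu\ge2/\tau$.
- The radii do not depend on the velocity space or on $\delta$.
- The Maxwellian bounds tighten at the rate $t^{-d/2}$.

**What is borrowed.** The clock and the kernels are Kogelbauer's, and are part of the statement. I also take the following ideas from [K]: the radial retraction, the weight $e^{a_*t}$ combined with time integrability, the reduction of Part 2 to the nonvanishing of the initial collision term, and the short computations of the entropy balance and of $G_{\log}$. All are proved below; no result of [K] is assumed.

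Pointwise bounds on the coefficients of a power series solution appear, for a dispersive equation, in [Ch]. The contour shift is Landau's method [La]. Lemma 5 is a version of the persistence of ordinary dichotomies under integrable perturbations [Le, Co].

We use only textbook analysis. This includes the bounded perturbation theorem [EN, §III.1]: a bounded perturbation of the generator of a $C_0$-group generates a $C_0$-group, given by the norm-convergent series of Duhamel iterates.

## 2. Setting and statement

**The equation.** Write $F=\rho_0(\phi+f)$ with $\rho_0>0$, and absorb $\rho_0^\alpha$ into $\tau$. We take $\tau=1$. The general case reduces to this one by dividing $t,x,\theta,\Gamma$ by $\tau$, multiplying $k,a,\nu$ by $\tau$, and dividing $u,\xi,r,\mu$ by $\tau^d$ (the symbols are defined below).

Put $Qg=\rho[g]\phi-g$. The equation is $\partial_tf+v\cdot\nabla_xf=(1+\rho[f])^\alpha Qf$. The unitary Fourier transform $u=\hat f$ in $x$ satisfies
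$$
\partial_tu=Lu+N(u),\qquad L_k=-ik\cdot v+Q,\qquad N(u)=\sum_{l\ge1}c_l\,\rho[u]^{*l}*Qu,\tag{2}
$$
where $c_l=\binom\alpha l(2\pi)^{-dl/2}$ is a bounded sequence. Write $T_k(t)=e^{tL_k}$ and $T(t)=e^{tL}$.

**Spaces.** Call $X=L^p_v(w)$, $1\le p<\infty$, *admissible* if $(1+|v|)^j\phi\in X$ for all $j$, and $w^{-1/(p-1)}\in L^1$ (or $1/w\in L^\infty$ when $p=1$). Then $X\subset L^1$ by Hölder's inequality. The spaces $L^1$ and $L^2(\phi^{-1})$ are admissible. So is $X^{(j)}=\{g:(1+|v|)^jg\in X\}$. Put
$$
\mathcal Z=L^1_k(X^{(2)})\cap L^2_k(X^{(2)}),\qquad \mathcal X=C_0(\mathbb R^d_k;X^{(2)})\cap L^1_k(X^{(2)}),\qquad \mathcal Y=C_0(\mathbb R^d_k).
$$
All spaces of functions of $k$ carry the constraint $u(-k)=\overline{u(k)}$ and are real Banach spaces.

**Slow modes.** For $\Re z>-1$ let
$$
R_z(v)=(1+z+ik\cdot v)^{-1},\qquad D_k(z)=1-\rho[R_z\phi].
$$
We check in §3 that, for $|k|<k_c=\sqrt{\pi/2}$, the function $D_k$ has exactly one zero $\lambda(k)=-a(k)$. The eigenvector and its projection are
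$$
E_k=R_{-a(k)}\phi,\qquad P_kg=\ell_k(g)E_k,\qquad \ell_k(g)=\frac{\rho[R_{-a(k)}g]}{D_k'(-a(k))}.
$$
Thus $\rho[E_k]=1$ and $L_kE_k=-a(k)E_k$. Set $a(k)=1$ for $|k|\ge k_c$.

Fix $k_*=k_c-\varepsilon_B\in(0,k_c)$. Let $B=\{|k|\le k_*\}$ and $a_*=\max_Ba<1$. The parameter space $\Xi$ consists of the continuous functions on $\mathbb R^d$ that vanish outside $B$, with the supremum norm $\|\cdot\|$. The reduced flow is $\xi\mapsto e^{-at}\xi$.

**The clock.** Fix $\nu\ge2a_*$ and a bounded even weight $\mu\ge\mu_0>0$ on $\{|k|\le k_c\}$ with integral one. Put $\sigma(k)=\nu/a(k)$, so that $\sigma\ge2$ on $B$. Given a radius $r>0$, define for $\xi\ne0$
$$
S[\xi]=\int_B\mu\Big(\frac{|\xi|}r\Big)^{\sigma},\qquad \theta[\xi]=-\frac{\log S[\xi]}\nu,\qquad \zeta[\xi]=e^{a\theta[\xi]}\xi,\qquad \Gamma[\xi]=\int_B\frac\mu a\Big(\frac{|\zeta[\xi]|}r\Big)^{\sigma-1}.
$$

**The series.** Fix $1<\varkappa_1<\varkappa_2<\min\{2,1/a_*\}$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\varkappa_1]$ and to $0$ on $[\varkappa_2,\infty)$. For a word $\mathbf k=(k_1,\dots,k_n)\in(B\setminus\{0\})^n$ write
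$$
q=\sum_jk_j,\qquad m=\min_ja(k_j),\qquad \omega(\mathbf k)=\frac{m}{a(k_1)\cdots a(k_n)}.
$$
For $n=1$ set $U(k,t)=e^{-a(k)t}E_k$. For $n\ge2$ define recursively
$$
\mathcal N(\mathbf k,t)=\sum_{l\ge1}c_l\sum_{\mathbf k=\mathbf k^0\cdots\mathbf k^l}QU(\mathbf k^0,t)\prod_{i=1}^l\rho[U(\mathbf k^i,t)],\tag{3}
$$
$$
\partial_tU=L_qU+\mathcal N,\qquad U(\mathbf k,0)=-\chi\Big(\frac{a(q)}m\Big)\int_0^\infty e^{a(q)s}P_q\,\mathcal N(\mathbf k,s)\,ds.\tag{4}
$$
The inner sum in (3) runs over the splittings of $\mathbf k$ into $l+1$ consecutive nonempty blocks. The initial value in (4) is zero where $\chi$ vanishes.

For $z\in\Xi$ put $u_1(t,z)=e^{-at}zE$, and define
$$
u_n(t,z)(q)=\int_{k_1+\dots+k_n=q}U(\mathbf k,t)\prod_jz(k_j)\,dk_1\cdots dk_{n-1},\qquad W[\xi]=\sum_{n\ge1}u_n(\theta[\xi],\zeta[\xi]).\tag{5}
$$
Set $W[0]=0$.

This is, term by term, the series $\hat{\mathcal W}_r$ of [K, §§7.2, 8.1]. The symmetric kernels there are $\hat{\mathfrak U}_n=\sum_{\pi}U(\pi\mathbf k,t)$ and $\hat{\mathfrak W}_n=e^{t\sum a(k_j)}\hat{\mathfrak U}_n$, where $\pi$ runs over permutations. Indeed, summing (3) over $\pi$ turns splittings into ordered set partitions, which gives the Bell-polynomial formula of [K]. The coefficients of (4) are symmetric in $\mathbf k$. At $q=0$, where [K] prescribes zero data, we have $P_0\mathcal N=\rho[\mathcal N]\phi=0$.

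A *local $C^1$ embedding* is a map that sends a neighborhood of each point $C^1$-diffeomorphically onto a $C^1$ graph over an open subset of a closed complemented subspace.

**Theorem.** *Let $d\ge3$ and $\alpha\ge0$. There are $r_*,c_*>0$ such that the following holds for every admissible $X$ and every $0<r<r_*$.*

**1. Existence, invariance and tangency.** *The series (5) converges absolutely and uniformly in $\mathcal Z$ for $0<\|\xi\|\le r$. The map $W$ is Fréchet differentiable, hence continuous, at $0$, with $DW[0]h=hE$. For $\|\xi\|\le r$ and $t\ge0$,*
$$
W[e^{-at}\xi]=T(t)W[\xi]+\int_0^tT(t-s)N(W[e^{-as}\xi])\,ds,\tag{6}
$$
*so the image of $W$ is forward invariant. After inverse Fourier transformation the states are real, and these statements hold in $L^\infty_x(X)$ and, if $p\le2$, in $L^2_x(X)$.*

**2. Embedding.** *On $\{0<\|\xi\|<r\}$ the map $W$ is a local $C^1$ embedding into $\mathcal X$. It is also $C^1$ in the physical-space norms of Part 1.*

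**3. Density coordinates.** *Let $0<\delta<1$ and $G>0$.*

*(a) The set $\mathcal U_{\delta,G}=\{0<\|\xi\|<\delta r,\ \Gamma[\xi]<G\}$ is open and forward invariant.*

*(b) If $r<c_*/(1+G)$, then $\rho\circ W:\mathcal U_{\delta,G}\to\mathcal Y$ is a local $C^1$ embedding, and its local inverses extend to $C^1$ maps on open subsets of $\mathcal Y$. In each chart the constitutive law $\mathcal C[R]=W[\xi]$, where $\xi=(\rho\circ W)^{-1}(R)$, is $C^1$. The densities of the reduced orbits are exactly the $C^1$ solutions in the chart of*
$$
\partial_tR=D(\rho\circ W)[\xi](-a\xi)=-ik\cdot\int v\,\mathcal C[R]\,dv.\tag{7}
$$
*This closure continues along every finite orbit segment through successive charts.*

*(c) Fix a radial $\eta_0\in\Xi$ with $0<\eta_0\le1$ in the interior of $B$, an integer $j\ge1$, and $b_1,b_2>0$. Consider the logarithmic profiles $\xi=A\eta_0e^{-a\psi}$, where $0<A<\delta r$ and $\psi\in C^j(B)$ is real and radial, with $\psi>b_1$ and $|\psi-\psi(0)|<b_2$. They form a forward-invariant set on which $\theta[\xi]-\psi\le C_0\log(r/A)$, for some $C_0>0$ independent of $r,A,\psi$. For any such $C_0$, they lie in $\mathcal U_{\delta,G}$ whenever*
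$$
G>G_{\log}:=\big(e\sqrt\delta\,\nu\,|\log\sqrt\delta|\big)^{-1}+4C_0 .
$$

**4. Positivity, entropy and decay.** *Let $\|\xi\|\le r$, let $f(t)$ be the inverse Fourier transform of $W[e^{-at}\xi]$, and let $F=\rho_0(\phi+f)$. There is $C_1$, with $C_1r_*<1/2$, such that*
$$
|f(t)|\le C_1\|\xi\|(1+t)^{-d/2}\phi .
$$
*In particular, $F/(\rho_0\phi)$ and $\rho[F]/\rho_0$ lie in $[1-C_1r,\,1+C_1r]$. With $\mathsf H=L^2_xL^2_v(\phi^{-1})$, we have $f\in C^1([0,\infty);\mathsf H)$ and*
$$
\|W[e^{-at}\xi]\|_{\mathcal Z}+\|f(t)\|_{\mathsf H}\le C(1+t)^{-d/4}\|\xi\|.
$$
*The relative entropy $\mathcal H=\iint\big(F\log\frac F{\rho_0\phi}-F+\rho_0\phi\big)\,dv\,dx$ is at most $C\rho_0(1+t)^{-d/2}\|\xi\|^2$. It is $C^1$ in $t$, with*
$$
\frac{d\mathcal H}{dt}=-\iint\Big(\frac{\rho[F]}{\rho_0}\Big)^\alpha(F-\rho[F]\phi)\log\frac F{\rho[F]\phi}\,dv\,dx\le0.\tag{8}
$$

Constants $C,c$ may depend on $d,\alpha,k_*,\varkappa_1,\varkappa_2,\nu,\mu$. They depend on $X$ only when a norm built on $X$ is estimated. They never depend on $n,t,r,\xi$ or $G$.

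## 3. The linear flow

The operator $L_k$ is the multiplier $-(1+ik\cdot v)$ plus the bounded operator $g\mapsto\rho[g]\phi$. The series of Duhamel iterates shows that $T_k(t)g$ is jointly continuous in $(k,t,g)$ in every admissible space. It also shows that $T_k(t)$ is a contraction on $L^1$ for $t\ge0$.

Since $\phi$ is Gaussian,
$$
D_k(z)=1-\int_0^\infty e^{-(1+z)t-|k|^2t^2/2}\,dt,\qquad \Re z>-1.
$$
The modulus of the integrand decreases strictly from $1$ to $0$. A direct bound and an integration by parts give
$$
|1-D_k(z)|\le\min\{k_c/|k|,\ 2/|\Im z|\}.\tag{9}
$$
If $y=\Im z\ne0$, split the integral at the zeros of $\sin yt$. This writes $\Im D_k(z)$ as an alternating series with strictly decreasing terms, so $D_k(z)\ne0$.

For real $z$, the function $D_k(z)$ is strictly increasing in $z$ and in $|k|$, and $D_k'>0$. Also $D_0(0)=0$ and $D_k(-1^+)=1-k_c/|k|$. Hence $D_k$ has no zero if $|k|\ge k_c$, and one simple zero $-a(k)$ otherwise. The map $|k|\mapsto a(k)$ is an increasing bijection $[0,k_c]\to[0,1]$, so $a$ is continuous.

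Take the real part of $\rho[E_k]=1$ and multiply by $1-a$. This gives, for $|k|<k_c$,
$$
a(k)=\int\frac{(k\cdot v)^2\,\phi}{(1-a)^2+(k\cdot v)^2}\,dv\ge|k|^2\int\frac{v_1^2\,\phi}{1+k_c^2v_1^2}\,dv=c|k|^2 .
$$
Since $d\ge3$, it follows that
$$
\int_B\frac{dk}a<\infty,\qquad \int_Be^{-at}\,dk\le C(1+t)^{-d/2}.\tag{10}
$$

**Lemma 1.** *Let $0<\gamma<1$ and $g\in L^1_v$. If $a(k)\le\gamma$, then $|E_k|\le C_\gamma\phi$ and $|\ell_k(g)|\le C_\gamma\|g\|_1$. For all $k\in\mathbb R^d$ and $t\ge0$,*
$$
\big|T_k(t)g-\mathbf 1_{a(k)\le\gamma}\,e^{-a(k)t}P_kg\big|\le e^{-t}|g|+C_\gamma e^{-\gamma t}\|g\|_1\,\phi .
$$

*Proof.* The first claims follow from $|R_{-a}|\le1/(1-\gamma)$ and $D_k'(-a)\ge\int_0^\infty te^{-t-k_c^2t^2/2}dt$.

Duhamel's formula reads $T_k(t)g=e^{-(1+ik\cdot v)t}g+b(t,v)\phi$, where
$$
b(t,v)=\int_0^te^{-(1+ik\cdot v)(t-s)}\rho[T_k(s)g]\,ds.
$$
Integrating this identity in $v$, we find that $\rho[T_k(t)g]$ has Laplace transform $\rho[R_zg]/D_k(z)$. Hence
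$$
b(t,v)=\frac1{2\pi i}\int_{\Re z=1}e^{zt}\,\frac{R_z(v)\,\rho[R_zg]}{D_k(z)}\,dz .
$$
On a line $\Re z=-\beta>-1$ we have $\int|R_z(v)|^2|dz|=\pi/(1-\beta)$, for every $k$ and $v$. By Cauchy–Schwarz,
$$
\int_{\Re z=-\beta}|R_z(v)\,\rho[R_zg]|\,|dz|\le\frac{\pi\|g\|_1}{1-\beta}.\tag{11}
$$
In particular the inversion integral converges absolutely, since $|D_k|\ge1/2$ on $\Re z=1$.

Let $\epsilon=(1-\gamma)/3$. Choose $\beta\in\{\gamma,\gamma+2\epsilon\}$ with $|\beta-a(k)|\ge\epsilon$. The pairs $(k,z)$ with $\Re z=-\beta$ for such a choice form a closed set. On this set $D$ is continuous, has no zero, and tends to $1$ at infinity by (9). So $|D|\ge c_\gamma$ there.

Move the contour to $\Re z=-\beta$. This is allowed because the integrand tends to zero uniformly in the strip as $|\Im z|\to\infty$. By (11), the new integral is at most $C_\gamma e^{-\gamma t}\|g\|_1$. We pick up the residue $e^{-at}P_kg/\phi$ exactly when $a(k)<\beta$. This includes the case $a(k)\le\gamma$. If $\gamma<a(k)<\beta$, the residue is itself at most $C_\gamma e^{-\gamma t}\|g\|_1$, by the first claims applied with $\gamma+2\epsilon$. ∎

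## 4. The kernel bound

**Proposition 2.** *The kernels are well defined and satisfy $U(-\mathbf k,t)=\overline{U(\mathbf k,t)}$. Together with their first two time derivatives, they are continuous in $(\mathbf k,t)$ with values in every admissible space. For $n\ge2$ and $j=0,1,2$,*
$$
|U(\mathbf k,t)|\le C^n\omega(\mathbf k)\,e^{-\varkappa_1mt}\,\phi,\qquad |\partial_t^jU(\mathbf k,t)|\le C^n\omega(\mathbf k)\,(1+|v|)^j\phi.\tag{12}
$$

*Proof.* **The Green function.** Write $a=a(q)$, $\chi=\chi(a/m)$ and $\gamma=\varkappa_2a_*<1$. Problem (4) says
$$
U(\mathbf k,t)=\int_0^\infty\mathcal G(t-s)\,\mathcal N(\mathbf k,s)\,ds,\qquad \mathcal G(t)=\mathbf 1_{t\ge0}\,T_q(t)-\chi e^{-at}P_q .
$$
Let $|g|\le\phi$. If $\chi\ne0$, then $a<\varkappa_2m\le\gamma$. Hence $|\mathcal G(t)g|\le Ce^{\varkappa_2m|t|}\phi$ for $t<0$. For $t\ge0$, Lemma 1 gives
$$
\mathcal G(t)g=(\mathbf 1_{a\le\gamma}-\chi)\,e^{-at}P_qg+O(e^{-\gamma t}\phi).
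$$
The bracket vanishes when $a\le\varkappa_1m$, so $|\mathcal G(t)g|\le Ce^{-\varkappa_1mt}\phi$. Both cases imply
$$
|\mathcal G(t-s)g|\le Ce^{-\varkappa_1mt}\,e^{\varkappa_2ms}\,\phi\qquad(s,t\ge0).\tag{13}
$$

**The induction.** We show that $|U(\mathbf k,t)|\le A_n\,\omega(\mathbf k)e^{-mt}\phi$ for suitable numbers $A_n$. For $n=1$ we have $\omega=1$, and this is the bound on $E_k$.

Consider a splitting in (3), with block lengths $n_0,\dots,n_l$ and block minima $m_0,\dots,m_l\le1$. Choose a block whose minimum is $m$, and let $m'\ge m$ be the minimum of another block. If $|g|\le\phi$, then $|\rho[g]|\le1$ and $|Qg|\le2\phi$. So this term of $\mathcal N(\mathbf k,s)$ is at most $CA_{n_0}\cdots A_{n_l}\phi$ times
$$
\frac{\prod_im_ie^{-m_is}}{a(k_1)\cdots a(k_n)}\le\omega(\mathbf k)\,m'e^{-(m+m')s}.
$$
Since $m'\ge m$ and $\varkappa_2<2$,
$$
\int_0^\infty e^{\varkappa_2ms}\,m'e^{-(m+m')s}\,ds=\frac{m'}{m'-(\varkappa_2-1)m}\le\frac1{2-\varkappa_2}.
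$$
Thus the integral in (4) converges, and (13) gives $|U|\le A_n\,\omega\, e^{-\varkappa_1mt}\phi$ with
$$
A_1=K,\qquad A_n=K\sum_{l\ge1}\ \sum_{n_0+\dots+n_l=n}A_{n_0}\cdots A_{n_l},
$$
for a fixed constant $K$. This closes the induction. The series $A(x)=\sum A_nx^n$ solves $A=Kx+KA^2/(1-A)$. It is analytic near $0$ by the implicit function theorem, so $A_n\le C^n$.

**Regularity.** Conjugate symmetry passes through (3) and (4). So does continuity, because the integral in (4) is dominated locally uniformly in $\mathbf k$. Continuity holds in every $X^{(j)}$, so $L_qU$ is continuous and (4) holds classically.

A word has fewer than $2^n$ splittings, each with $\prod_i\omega(\mathbf k^i)\le\omega(\mathbf k)$. Hence $|\mathcal N|\le C^n\omega\phi$. As $|q|\le nk_*$, equation (4) gives the case $j=1$ of (12). The product rule in (3) then gives $|\partial_t\mathcal N|\le C^n\omega(1+|v|)\phi$. Differentiating (4) gives the case $j=2$. ∎

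## 5. Summation

To treat all the norms of the theorem together, put
$$
\|u\|_\diamond=\|u\|_{\mathcal Z}+\big\|\,\|u\|_{L^2_k}\big\|_X,
$$
and let $\mathcal X^\diamond\subset\mathcal X$ be the Banach space with norm $\|u\|_{\mathcal X}+\|u\|_\diamond$. By Fourier inversion, $\|u\|_\diamond$ controls the $L^\infty_x(X)$ norm of the inverse transform. By Minkowski's inequality and Plancherel's theorem, it also controls the $L^2_x(X)$ norm when $p\le2$.

On $\mathcal X^\diamond$, free transport is an isometric $C_0$-group and $Q$ is bounded. So $T(t)$ is a $C_0$-group there. By Young's inequality, $N$ is $C^1$ on $\{u\in\mathcal X^\diamond:\|\rho[u]\|_1<1\}$.

We shall estimate the quantities
$$
\|u\|_{[s]}=\Big\|\operatorname*{ess\,sup}_v\frac{|u|}\phi\Big\|_{L^s_k}\quad(s=1,2,\infty),\qquad \|z\|_a=\Big(\int_B\frac{|z|^2}a\,dk\Big)^{1/2}.
$$
They satisfy $\|u\|_\diamond\le C(\|u\|_{[1]}+\|u\|_{[2]})$ and, by (10), $\|z/a\|_1\le C\|z\|_a\le C\|z\|$.

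**Proposition 3.** *There is $\epsilon_0>0$, independent of $X$, such that the following holds for $t\ge0$ and $z$ in the open set $\Omega=\{z\in\Xi:\|z\|_a<\epsilon_0\}$. Write $u=\sum_{n\ge1}u_n$ and $\tilde u=u-u_1$.*

*(i) For $n\ge2$ and $s=1,2,\infty$,*
$$
\|u_n(t,z)\|_{[s]}\le(C\|z\|_a)^{n-1}\|e^{-\varkappa_1at}z\|_s,\qquad \|u(t,z)\|_{[s]}\le C\|e^{-at}z\|_s.\tag{14}
$$

*(ii) The map $u:[0,\infty)\times\Omega\to\mathcal X^\diamond$ is $C^1$, and*
$$
\|\partial_t\tilde u(t,z)\|_{\mathcal X^\diamond}\le C\|z\|_a^2,\qquad \|D_z\tilde u(t,z)h\|_{\mathcal X^\diamond}\le C\|z\|_a\|h\|_a.\tag{15}
$$

*(iii) We have $\|u(t,z)\|_{[1]}\le1/2$. The function $u(\cdot,z)$ solves (2) classically in $\mathcal X^\diamond$, and*
$$
u(t_0+t,z)=T(t)u(t_0,z)+\int_0^tT(t-s)N(u(t_0+s,z))\,ds\qquad(t_0\ge0).\tag{16}
$$

*Proof.* (i) The minimum $m$ is one of the $a(k_j)$, so
$$
\omega(\mathbf k)e^{-\varkappa_1mt}\le\sum_je^{-\varkappa_1a(k_j)t}\prod_{i\ne j}\frac1{a(k_i)}.
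$$
By (12),
$$
|u_n(t,z)|\le nC^n\big[(e^{-\varkappa_1at}|z|)*(|z|/a)^{*(n-1)}\big]\phi .
$$
Young's inequality gives the first bound. For small $\epsilon_0$, summation gives the second bound, and also $\sum_n\|u_n\|_{[1]}\le1/2$.

(ii) Let $n\ge2$, and regard $u_n$ as an $n$-linear map of $z_1,\dots,z_n\in\Xi$. Put $n'=n/(n-1)\le2$. A minimum is at most a geometric mean, so $\omega(\mathbf k)\le\prod_ia(k_i)^{-1/n'}$. Apply Young's inequality $\|g_1*\dots*g_n\|_\infty\le\prod\|g_i\|_{n'}$, and use that $dk/a$ is a finite measure on $B$. For every $q$ we obtain
$$
\int_{k_1+\dots+k_n=q}\omega(\mathbf k)\prod_i|z_i(k_i)|\le\prod_i\|z_i\|_{L^{n'}(dk/a)}\le C^n\prod_i\|z_i\|_a.\tag{17}
$$

By (12) and (17), the integral (5) with kernel $\partial_t^jU$, $j\le2$, is at most $C^n(1+|v|)^2\phi\prod\|z_i\|_a$. It vanishes for $|q|>nk_*$. It is continuous in $q$ if the $z_i$ vanish near $0$, since the integrand is then continuous with compact support. Such functions are dense in $\Xi$ for $\|\cdot\|_a$, so it is always continuous in $q$. Its norm in $\mathcal X^\diamond$ is therefore at most $C_XC^n\prod\|z_i\|_a$, with $C$ independent of $X$.

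By Taylor's formula and the case $j=2$, the multilinear map $u_n(t,\cdot)$ is $C^1$ in $t$ in operator norm. For small $\epsilon_0$, the series for $\tilde u$ and its first derivatives converge uniformly on $[0,\infty)\times\Omega$ and satisfy (15). The term $u_1$ is smooth.

(iii) Multiply Duhamel's formula for (4) by $\prod z(k_j)$ and integrate, using (17) to justify Fubini's theorem. The forcing (3) becomes
$$
\sum_{l\ge1}c_l\sum_{n_0+\dots+n_l=n}Qu_{n_0}*\rho[u_{n_1}]*\dots*\rho[u_{n_l}].
$$
Since $\sum_n\|\rho[u_n]\|_1\le1/2$, the sum over $n$ converges absolutely to $N(u)$. This proves (16). As $u$ is $C^1$, differentiating (16) at $t=0$ gives (2). ∎

## 6. The clock, and Parts 1, 4, 3(a) and 3(c)

**Lemma 4.** *Let $0<\|\xi\|\le r$, $\theta=\theta[\xi]$ and $\zeta=\zeta[\xi]$. Then*
$$
\theta[e^{-at}\xi]=\theta+t,\qquad \zeta[e^{-at}\xi]=\zeta,\qquad S[\zeta]=1,\qquad \theta\ge\frac2\nu\log\frac r{\|\xi\|},\qquad \|\zeta\|_a\le Cr .
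$$
*On $\{0<\|\xi\|<r\}$ the maps $\theta$ and $\zeta$ are $C^1$, the map $\Gamma$ is continuous, and*
$$
|D\theta[\xi]h|\le r^{-1}\,\Gamma[\xi]\,\|e^{a\theta}h\|.\tag{18}
$$

*Proof.* Since $a\sigma=\nu$, we have $S[e^{-at}\xi]=e^{-\nu t}S[\xi]$ for all real $t$. This gives the three identities. The lower bound on $\theta$ follows from $S[\xi]\le(\|\xi\|/r)^2$.

For $x\ge0$ and $\sigma\ge2$ we have $\sigma x^2\le2x^\sigma+e^2\sigma$. This is clear for $x\le e$, and for $x>e$ it follows from $x^{\sigma-2}\ge\sigma-1\ge\sigma/2$. Take $x=|\zeta|/r$ and integrate, using $S[\zeta]=1$:
$$
\frac{\nu\|\zeta\|_a^2}{r^2}\le\frac2{\mu_0}+e^2\nu\int_B\frac{dk}a .
$$

On a disc $|x|\le\beta<1$ in $\mathbb C$, the gradient of $|x|^\sigma$ is Lipschitz with constant $\sigma^2\beta^{\sigma-2}$. This constant is bounded uniformly in $\sigma\ge2$. So $S$, $\theta$ and $\zeta$ are $C^1$, and
$$
|D\theta[\xi]h|\le\frac{e^{\nu\theta}}r\int_B\frac\mu a\Big(\frac{|\xi|}r\Big)^{\sigma-1}|h|=\frac1r\int_B\frac\mu a\Big(\frac{|\zeta|}r\Big)^{\sigma-1}|e^{a\theta}h| .
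$$
This gives (18). Finally, the integrand of $\Gamma$ is at most $e^{\nu\theta}\mu/a$, so $\Gamma$ is continuous by (10) and dominated convergence. ∎

Take $r_*$ so small that always $\zeta\in\Omega$. Then
$$
W[e^{-at}\xi]=u(\theta+t,\zeta).\tag{19}
$$
By the chain rule, $W$ is $C^1$ from $\{0<\|\xi\|<r\}$ to $\mathcal X^\diamond$. Hence it is $C^1$ in $\mathcal X$ and in the physical-space norms.

**Proof of Part 1.** The first term of (5) is $\xi E$. For $n\ge2$, note that $e^{-\varkappa_1a\theta}\zeta=e^{-(\varkappa_1-1)a\theta}\xi$. So (14) and (10) give
$$
\|u_n(\theta,\zeta)\|_\diamond\le C_X(Cr)^{n-1}(1+\theta)^{-d/4}\|\xi\|,
$$
with $C$ independent of $X$. For small $r_*$ this proves absolute and uniform convergence. Since $\theta\to\infty$ as $\|\xi\|\to0$, it also gives $\|W[\xi]-\xi E\|_\diamond=o(\|\xi\|)$. Identity (6) is (16) with $t_0=\theta$ and $z=\zeta$. All these statements hold in the norm $\|\cdot\|_\diamond$, which controls each norm in Part 1. ∎

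**Proof of Part 4.** We may assume $\xi\ne0$. By (19), (14) and (10),
$$
\|W[e^{-at}\xi]\|_{[s]}\le C\|e^{-at}\xi\|_s\le C(1+t)^{-d/(2s)}\|\xi\|\qquad(s=1,2).
$$
The case $s=1$ gives the pointwise bound on $f$ by Fourier inversion. Decrease $r_*$ so that $C_1r_*<1/2$. The two cases together give the decay in $\mathcal Z$ and $\mathsf H$. Proposition 3 with $X=L^2(\phi^{-1})$ gives $f\in C^1([0,\infty);\mathsf H)$, and the equation then gives $v\cdot\nabla_xf\in\mathsf H$.

Put $g=f/\phi$, $\varrho=\rho[f]$ and $\Psi(y)=(1+y)\log(1+y)-y$. Then $\mathcal H=\rho_0\iint\Psi(g)\phi$. We have $|g|\le1/2$, and $0<\Psi''\le2$ on $[-\frac12,\frac12]$. By Taylor's formula, $0\le\mathcal H\le\rho_0\|f\|_{\mathsf H}^2$, and $\mathcal H$ is $C^1$ with
$$
\frac{d\mathcal H}{dt}=\rho_0\iint\log(1+g)\,\big[-v\cdot\nabla_xg+(1+\varrho)^\alpha(\varrho-g)\big]\phi\,dv\,dx .
$$
For almost every $v$, both $\Psi(g)$ and $v\cdot\nabla_x\Psi(g)$ lie in $L^1_x$, so the transport term integrates to zero. Since $\int(\varrho-g)\phi\,dv=0$, we may subtract $\log(1+\varrho)$ from $\log(1+g)$ in the remaining term. This gives (8). ∎

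**Proof of Parts 3(a) and 3(c).** The function $\Gamma$ is continuous and constant on orbits, and the flow does not increase $\|\xi\|$. This proves (a).

On logarithmic profiles the flow replaces $\psi$ by $\psi+t$, so they form a forward-invariant set. Fix a closed annulus of positive measure in $\{0<|k|<k_*\}$. On it $\eta_0\ge c$ and $\sigma\le C$. Restricting the integral $S$ to it gives $S[\xi]\ge c(A/r)^Ce^{-\nu\max\psi}$, with constants depending also on $\eta_0$. Since $\max\psi-\psi<2b_2$ and $\log(r/A)\ge\log(1/\delta)>0$, we obtain $\theta-\psi\le C_0\log(r/A)$.

Hence $x:=|\zeta|/r\le(A/r)^{1-C_0a}$. Where $a\le1/(2C_0)$ we have $x\le\sqrt\delta$, and so
$$
\frac{x^{\sigma-1}}a\le\frac{\sigma\,(\sqrt\delta)^{\sigma}}{\nu\sqrt\delta}\le\frac1{e\sqrt\delta\,\nu\,|\log\sqrt\delta|}.
$$
Elsewhere $x^{\sigma-1}/a\le2C_0(1+x^\sigma)$. Integrating against $\mu$ and using $S[\zeta]=1$ gives $\Gamma[\xi]\le G_{\log}$. ∎

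## 7. The embeddings: Parts 2 and 3(b)

It suffices to find bounded left inverses of the derivatives. Indeed, let $\Phi$ be $C^1$, and let $\Lambda$ be bounded and linear with $\Lambda D\Phi(\xi)=I$. By the inverse function theorem, $\Lambda\Phi$ has a local $C^1$ inverse. Then $(\Lambda\Phi)^{-1}\circ\Lambda$ is a $C^1$ map on an open set that extends the local inverse of $\Phi$. The local image of $\Phi$ is a $C^1$ graph in the splitting $\operatorname{ran}D\Phi(\xi)\oplus\ker\Lambda$.

Let $\mathcal X_1=C_0(\mathbb R^d_k;L^1_v)$. This space contains $\mathcal X$, and $T(t)$ is a $C_0$-group on it. Define the bounded map $\mathscr R:\mathcal Y\to\Xi$ by
$$
(\mathscr RR)(k)=\mathbf 1_B(k)\Big[R(k)-\frac{|k|}{k_*}R\Big(\frac{k_*k}{|k|}\Big)\Big],
$$
where the second term is zero at $k=0$. Put $\Pi=\mathscr R\circ\rho:\mathcal X_1\to\Xi$. Then $\Pi(hE)=h$ for $h\in\Xi$.

**Lemma 5.** *There is $\epsilon_1>0$ such that the following holds for every $\theta\ge0$. Let $J:\Xi\to\mathcal X_1$ be bounded and linear, and let $V(t)$ be a norm-continuous family of bounded operators on $\mathcal X_1$, with*
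$$
\|J\|+\int_0^\theta\|V(t)\|\,dt\le\epsilon_1 .
$$
*For $\eta\in\Xi$, let $y$ be the solution of*
$$
y(t)=T(t)(\eta E+J\eta)+\int_0^tT(t-s)V(s)y(s)\,ds.\tag{20}
$$
*Then $\eta\mapsto\Pi y(\theta)$ is an automorphism of $\Xi$.*

*Proof.* For $s,t\in[0,\theta]$ and $g\in\mathcal X_1$ define
$$
M(s)g=e^{a\theta}\,\Pi T(\theta-s)g,\qquad K(t,s)g=\mathbf 1_{t\ge s}T(t-s)g-e^{-at}(M(s)g)E .
$$
Given $b\in\Xi$, equation (20) together with the condition $\Pi y(\theta)=b$ is equivalent to
$$
\begin{aligned}
\eta&=e^{a\theta}b-M(0)J\eta-\int_0^\theta M(s)V(s)y(s)\,ds,\\
y(t)&=e^{a(\theta-t)}bE+K(t,0)J\eta+\int_0^\theta K(t,s)V(s)y(s)\,ds.
\end{aligned}\tag{21}
$$
The first line is $e^{a\theta}\Pi$ applied to (20) at $t=\theta$. The second comes from substituting the first into the term $T(t)(\eta E)=e^{-at}\eta E$ of (20).

Let $\|g\|_{\mathcal X_1}\le1$. Put $\ell(k)=\ell_k(g(k))$ on $B$ and $\ell=0$ elsewhere. Lemma 1 with $\gamma=a_*$ gives $|\ell|\le C$ and, uniformly in $k$,
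$$
T(t)g=e^{-at}\ell E+O(e^{-a_*t}),\qquad \Pi T(t)g=e^{-at}\ell+O(e^{-a_*t}).
$$
In the second formula, the boundary term of $\mathscr R$ is part of the error because $a=a_*$ on $\partial B$. Since $a\le a_*$ on $B$ and $t\le\theta$, it follows that
$$
e^{-at}M(s)g=e^{a(s-t)}\ell+O(e^{a_*(s-t)}).
$$
For $t\ge s$, the two terms of $K(t,s)g$ containing $\ell$ cancel. For $t\le s$, we have $e^{a(s-t)}\le e^{a_*(s-t)}$ on $B$. Therefore
$$
\|M(s)\|\le Ce^{a_*s},\qquad \|K(t,s)\|\le Ce^{a_*(s-t)} .
$$
Give $\Xi\times C([0,\theta];\mathcal X_1)$ the norm $\|\eta\|+\sup_te^{a_*t}\|y(t)\|_{\mathcal X_1}$. The right side of (21) then has Lipschitz constant $C\epsilon_1$, with $C$ independent of $\theta$. For small $\epsilon_1$ it has exactly one fixed point. So the bounded map $\eta\mapsto\Pi y(\theta)$ is bijective. ∎

**The derivative of $W$.** Fix $0<\|\xi\|<r$. For $h\in\Xi$ put $\eta=e^{a\theta}h$; the map $h\mapsto\eta$ is an automorphism of $\Xi$. We have $D\zeta[\xi]h=\eta+(D\theta[\xi]h)\,a\zeta$. By (19),
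$$
DW[\xi]h=y_\eta(\theta)+(D\theta[\xi]h)\,y_*(\theta),\tag{22}
$$
where
$$
y_\eta(t)=D_zu(t,\zeta)\eta,\qquad y_*(t)=\partial_tu(t,\zeta)+D_zu(t,\zeta)(a\zeta).
$$
Differentiating (16) in $z$ and $t_0$ shows that both functions solve
$$
y(t)=T(t)y(0)+\int_0^tT(t-s)V(s)y(s)\,ds,\qquad V(t)=DN(u(t,\zeta)).\tag{23}
$$
Explicitly,
$$
Vy=\sum_{l\ge1}c_l\big(\rho[u]^{*l}*Qy+l\,\rho[u]^{*(l-1)}*\rho[y]*Qu\big).
$$
By Young's inequality, $V(t)$ is norm-continuous on $\mathcal X_1$, with $\|V(t)\|\le C\|u(t,\zeta)\|_{[1]}$. So (14) gives
$$
\int_0^\infty\|V(t)\|\,dt\le C\int_0^\infty\|e^{-at}\zeta\|_1\,dt=C\|\zeta/a\|_1\le Cr.\tag{24}
$$
The linear term $u_1$ contributes $\eta E$ to $y_\eta(0)$ and nothing to $y_*$. Hence (15), with $X=L^1$, gives
$$
\|y_\eta(0)-\eta E\|_{\mathcal X_1}\le Cr\|\eta\|,\qquad \|y_*(0)\|_{\mathcal X_1}\le Cr^2.\tag{25}
$$

**Proof of Part 3(b).** Let $\xi\in\mathcal U_{\delta,G}$. By (18) and (25), the solution $y=y_\eta+(D\theta[\xi]h)y_*$ of (23) has initial value $\eta E+J\eta$, with $\|J\|\le Cr(1+G)$. By (24), Lemma 5 applies when $r<c_*/(1+G)$ for a small $c_*$. It shows that
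$$
\Pi\,DW[\xi]=\mathscr R\,D(\rho\circ W)[\xi]
$$
is an automorphism of $\Xi$. So $D(\rho\circ W)[\xi]$ has a bounded left inverse. This gives the embedding, the extension of its local inverses and the regularity of $\mathcal C$.

Integrating (2) in $v$ gives (7), because $\rho\circ Q=0$. Conversely, a $C^1$ solution of (7) in a chart has parameter $\xi(t)$ satisfying $\dot\xi=-a\xi$, because $D(\rho\circ W)$ is injective. A finite orbit segment is a compact subset of $\mathcal U_{\delta,G}$, so finitely many charts cover it. ∎

**Proof of Part 2.** Put $A_0h=y_\eta(\theta)$. By (24), (25) and Lemma 5, the operator $\Pi A_0$ is invertible when $r_*$ is small. So $A_0:\Xi\to\mathcal X$ has a bounded left inverse $\Lambda_0$ and closed range. If $\alpha=0$, then $y_*=0$ and we are done.

Let $\alpha>0$. We claim that $y_*(\theta)\notin\operatorname{ran}A_0$. Given the claim, the Hahn–Banach theorem provides a bounded functional $\varphi$ that vanishes on $\operatorname{ran}A_0$ and has $\varphi(y_*(\theta))=1$. By (22), the map $g\mapsto\Lambda_0\big(g-\varphi(g)y_*(\theta)\big)$ is then a left inverse of $DW[\xi]$.

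Suppose, to the contrary, that $y_*(\theta)=y_\eta(\theta)$ for some $\eta$. Since $T$ is a group, Gronwall's inequality gives backward uniqueness for (23). Thus $y_*(0)=y_\eta(0)$.

Call $g\in\mathcal X$ *slow* if $g(k)=\rho[g(k)]E_k$ for $|k|<k_c$ and $g(k)=0$ otherwise. The slow states form a closed subspace on which $L=-a$. By (4), $u(0,z)$ is slow for every $z$, and hence so is $D_zu(0,z)h$. Write $u_0=u(0,\zeta)$. Then
$$
N(u_0)=y_*(0)-Lu_0-D_zu(0,\zeta)(a\zeta)
$$
is slow, since $y_*(0)=y_\eta(0)$. It also has zero density, so $N(u_0)=0$.

Let $f_0$ be the inverse Fourier transform of $u_0$, and put $\varrho=\rho[f_0]$ and $j=\int vf_0\,dv$. These functions are real and smooth, and $|\varrho|\le1/2$. The first velocity moment of $N(u_0)=0$ reads
$$
\big((1+\varrho)^\alpha-1\big)\,j=0 .
$$
So $j$ vanishes on the open set $\{\varrho\ne0\}$, and therefore $\varrho\operatorname{div}j\equiv0$. The density of the identity $Lu_0=-au_0$ reads $ik\cdot\hat\jmath=a\hat\varrho$. By Plancherel's theorem,
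$$
0=\int\varrho\,\operatorname{div}j\,dx=\int a\,|\hat\varrho|^2\,dk,
$$
so $\hat\varrho=0$. But (14) with $s=\infty$ gives $\|\hat\varrho-\zeta\|_\infty\le Cr\|\zeta\|<\|\zeta\|$ for small $r_*$. This contradiction proves the claim and completes the proof of the theorem. ∎
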